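\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Tilings of the Discrete Simplex and the Covering Numbers of Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering number $f(r,d)$ is the least number of monomials of degree $r$ in $d$ variables whose divisors include all monomials of degree $r-1$. Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores conjectured that it is the number of aperiodic necklaces with $r$ black and $d$ white beads. We show that the conjecture holds for every $d$ if and only if $r\in\{1,2,3,4,6\}$. For each $r$, we compute $f(r,d)$ when $d$ is sufficiently divisible, and when $d$ has no small prime factor.
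\end{abstract}

\maketitle

A set of monomials of degree $r$ in $d$ variables determines a set of monomials of degree $r-1$, that of their divisors. How small can the first set be if the second is to contain every monomial of degree $r-1$?

The minimum, denoted here by $f(r,d)$, is the \textit{covering number} introduced by Geramita, Gregory and Roberts \cite{GGR} in their work on ideals of points in projective space. For three variables, it was computed by Curtis \cite{Curtis}. For four variables, there are the bounds by Hulett and Will \cite{HW}, obtained through linear programming. Further bounds and computations are found in \cite{CHV,BV}.

The same number was met by Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV} in their study of $h$-vectors of paving matroids; see the last paragraph of this introduction. They conjectured that $f(r,d)$ is always equal to
$$L(r,d):=\frac{1}{r+d}\sum_{k\,\mid\,\gcd(r,d)}\mu(k)\binom{(r+d)/k}{r/k},$$
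the number of aperiodic necklaces with $r$ black and $d$ white beads. Here $\mu$ is the M\"obius function.

There is a natural set of monomials of this size. Index the variables by $\Z/d$, and take the monomials whose indices, counted with multiplicity, add up to $1$. Each monomial of degree $r-1$ divides exactly one of them. In terms of exponents, we get a \textit{tiling} of the set of integer points of a simplex by small simplices. (The definitions are given in Section~\ref{section:1}.) The conjecture says that no cover is smaller than this tiling.

In this paper, we find the degrees in which the conjecture is true, and a formula that replaces it in the other degrees for sufficiently divisible $d$. Put
$$\Lambda(r,d):=\sum_{j=1}^{r}\frac{(-d)^{j-1}}{j!}\binom{r-j+d-1}{d-1}.$$
\vspace{0.1cm}

{\noindent\textbf{Theorem~\ref{thm:main}.}\itshape\ Let $r$ and $d$ be positive integers. Then $\Lambda(r,d)\leq f(r,d)\leq L(r,d)$. Furthermore:
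\begin{enumerate}
\item If $(r!)^s$ divides $d$ for a positive integer $s$ with $2^s\geq r$, then $f(r,d)=\Lambda(r,d)$.
\item If $d$ has no prime factor smaller than $r-1$, then $f(r,d)=L(r,d)$.
\item Given $r$, we have $f(r,d)=L(r,d)$ for every $d$ if and only if $r\in\{1,2,3,4,6\}$.
\end{enumerate}}
\vspace{0.1cm}

The conjecture fails already for moderate values: $f(5,12)\leq 363$, whereas $L(5,12)=364$. In fact, it fails in twelve variables in infinitely many degrees; see Proposition~\ref{prop:twelve}. On the other hand, it is asymptotically true, in that $f(r,d)/L(r,d)$ tends to $1$ as $r+d$ grows; see Proposition~\ref{prop:gap}.

The paper is divided as follows.

Section~\ref{section:1} relates covers to symmetric functions. The size of a cover becomes a sum over the partitions of $r$, and both $\Lambda(r,d)$ and $L(r,d)$ turn out to be partial sums of the same expression; see Lemma~\ref{lem:sums}.

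Section~\ref{section:2} contains the lower bounds. They come from a class of polynomials, which we call admissible, that is stable under multiplication by monomials and under a rounding operation. Passing to links and rounding is the method behind Sch\"onheim's bound for covering designs \cite{Schonheim}. Here it is combined with the expansion in power sums.

In Section~\ref{section:3}, we build tilings on a product of two sets of variables. The tiling of each fiber can be chosen independently of the others, as in Phelps's product construction of codes \cite{Phelps}. We use this freedom to avoid the monomials in which no exponent is equal to $1$.

In Section~\ref{section:4}, we compare the bounds with the constructions, and prove Theorem~\ref{thm:main}.

Our results do not give $f(r,d)$ for every pair $(r,d)$. In particular, all of our counterexamples have $d$ divisible by $6$, and we do not know whether the conjecture holds whenever $d$ is a prime power.

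We end with the connection to matroids. A \textit{pure $O$-sequence} is the sequence counting by degree the divisors of the members of a set of monomials of equal degree. Stanley \cite{Stanley} conjectured that the $h$-vector of each matroid is such a sequence, and this is proved for paving matroids in \cite{MNRV}. The $h$-vector of a paving matroid of rank $r$ on $r+d$ elements has the form
$$\left(1,\,d,\,\binom{d+1}{2},\,\dots,\,\binom{r+d-2}{r-1},\,h\right).$$
For $h>0$, a sequence of this form is a pure $O$-sequence exactly when $f(r,d)\leq h\leq\binom{r+d-1}{r}$. Thus, Theorem~\ref{thm:main} classifies these pure $O$-sequences in the cases where it computes $f(r,d)$.

\section{Covers and symmetric functions.}\label{section:1}

Throughout, $H$ is a set with $d\geq 1$ elements, and $r$ is a positive integer.

\subsection{Covers and tilings.}

For each integer $j\geq 0$, put
$$\Omega_j(H):=\Big\{q\in\Z_{\geq 0}^H\,\Big\vert\,\sum_{v\in H}q(v)=j\Big\}.$$
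Denote by $e_v$, for $v\in H$, the unit vectors. Given variables $x_v$ for $v\in H$, we associate to $q$ the monomial $x^q:=\prod_v x_v^{q(v)}$.

A subset $C\subseteq\Omega_r(H)$ is a \textit{cover} if for each $q\in\Omega_{r-1}(H)$ there is $v\in H$ such that $q+e_v\in C$. It is a \textit{tiling} if $v$ is always unique. Equivalently, $C$ is a cover (resp.~tiling) if the sets
$$\Delta_q:=\{q-e_v\,\vert\,q(v)>0\}\quad\text{for }q\in C$$
cover (resp.~partition) $\Omega_{r-1}(H)$. So $f(r,d)$ is the minimum size of a cover.

Let $1\leq j\leq r$ and $m\in\Omega_{r-j}(H)$. The \textit{link} of $m$ in $C$ is
$$C_m:=\{q\in\Omega_j(H)\,\vert\,q+m\in C\}.$$
If $C$ is a cover, so is $C_m$. Also, $C$ is a tiling if and only if $|C_m|=1$ for each $m\in\Omega_{r-1}(H)$.

\subsection{Power sums.}

By a \textit{form} we mean a homogeneous element of $\Q[x_v\,\vert\,v\in H]$. For a form $g$ of degree $r$ and $C\subseteq\Omega_r(H)$, let $\langle C,g\rangle$ be the sum of the coefficients in $g$ of the $x^q$ for $q\in C$. Denote by $g(\one)$ the sum of all the coefficients of $g$.

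Put $h_j:=\sum_{q\in\Omega_j(H)}x^q$ and $p_k:=\sum_{v\in H}x_v^k$. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$, put $\ell(\lambda):=\ell$ and $p_\lambda:=p_{\lambda_1}\cdots p_{\lambda_\ell}$. Set $z_\lambda:=\prod_k k^{m_k}m_k!$, where $m_k$ is the number of parts of $\lambda$ equal to $k$. We write $1\in\lambda$ if $m_1>0$, and denote by $\gcd(\lambda,d)$ the greatest common divisor of $d$ and all the parts of $\lambda$. We will use the classical identities
\begin{equation}\label{eq:newton}
h_r=\sum_{\lambda\vdash r}\frac{p_\lambda}{z_\lambda}\qquad\text{and}\qquad rh_r=\sum_{k=1}^r p_kh_{r-k};
\end{equation}
see \cite[Ch.~I, \S2]{Macdonald}. The first yields
\begin{equation}\label{eq:size}
|C|=\langle C,h_r\rangle=\sum_{\lambda\vdash r}\frac{\langle C,p_\lambda\rangle}{z_\lambda}.
\end{equation}
Note that $\langle C,p_\lambda\rangle$ is the number of $(v_1,\dots,v_\ell)\in H^\ell$ such that $\sum_i\lambda_ie_{v_i}\in C$.

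\subsection{Necklaces.}

If $H$ is an Abelian group, define $\sigma\colon\Omega_j(H)\to H$ by $\sigma(q):=\sum_v q(v)v$. The sizes of the fibers of $\sigma$ for cyclic $H$ are known; see \cite{Fredman}. We give a proof of the case we need, as the form of the answer will matter later.

\begin{lem}\label{lem:sums}
We have
$$\Lambda(r,d)=\sum_{\substack{\lambda\vdash r\\ 1\in\lambda}}\frac{d^{\ell(\lambda)-1}}{z_\lambda}\qquad\text{and}\qquad L(r,d)=\sum_{\substack{\lambda\vdash r\\ \gcd(\lambda,d)=1}}\frac{d^{\ell(\lambda)-1}}{z_\lambda}.$$
In addition, there is a tiling of size $L(r,d)$.
\end{lem}

\begin{proof}
For each set $S$ of positive integers, the definition of $z_\lambda$ gives
$$\sum_{\lambda\text{ with all parts in }S}\frac{d^{\ell(\lambda)}}{z_\lambda}\,t^{|\lambda|}=\exp\Big(d\sum_{k\in S}\frac{t^k}{k}\Big).$$
The series is $(1-t)^{-d}$ if $S$ consists of all positive integers, and $e^{-dt}(1-t)^{-d}$ if only $1$ is left out. Hence, the first sum in the statement is the coefficient of $t^r$ in $d^{-1}(1-e^{-dt})(1-t)^{-d}$, which is $\Lambda(r,d)$.

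Now, let $S$ be the set of multiples of a divisor $k$ of $d$. Then the series is $(1-t^k)^{-d/k}$. Its coefficient of $t^r$ is zero unless $k$ divides $r$, in which case it is
$$\binom{(r+d)/k-1}{r/k}=\frac{d}{r+d}\binom{(r+d)/k}{r/k}.$$
Multiplying by $\mu(k)/d$ and summing over the divisors $k$ of $d$, we obtain the second formula.

Finally, let $H:=\Z/d$ and $C:=\{q\in\Omega_r(H)\,\vert\,\sigma(q)=1\}$. Since $\sigma(q+e_v)=\sigma(q)+v$, the set $C$ is a tiling. The equation $\sum_i\lambda_iv_i=1$ has $d^{\ell(\lambda)-1}$ solutions if $\gcd(\lambda,d)=1$, and none otherwise. Thus $|C|=L(r,d)$ by \eqref{eq:size}.
\end{proof}

We denote the full sum by
$$A(r,d):=\sum_{\lambda\vdash r}\frac{d^{\ell(\lambda)-1}}{z_\lambda}=\frac{h_r(\one)}{d}=\frac1d\binom{r+d-1}{r}.$$
Then $L(r,d)\leq A(r,d)$, with equality if $r$ and $d$ are coprime.

\section{Admissible forms and lower bounds.}\label{section:2}

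\subsection{Admissible forms.}

For $C\subseteq\Omega_j(H)$ and a form $g$ of degree $j$, put
$$\delta_C(g):=\langle C,g\rangle-\frac{g(\one)}{d}.$$

\begin{defn}
A form $g$ of degree $j\geq 1$ is \textit{admissible} if $\delta_C(g)\geq 0$ for each cover $C\subseteq\Omega_j(H)$.
\end{defn}

Since $\delta_C$ is linear, nonnegative linear combinations of admissible forms of the same degree are admissible.

\begin{lem}\label{lem:admissible}
The admissible forms have the following properties:
\begin{enumerate}
\item The form $p_1$ is admissible.
\item The product of an admissible form and a form with nonnegative coefficients is admissible.
\item Let $g$ be a form of degree $j$ with integer coefficients such that $d$ divides $g(\one)$. If $g-cp_j$ is admissible for some $c$ with $0\leq c<1$, then $g$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
A cover $C\subseteq\Omega_1(H)$ is nonempty, whence $\delta_C(p_1)=|C|-1\geq 0$. This proves $(1)$.

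As for $(2)$, we may assume the second factor is a monomial $x^m$. Then $\delta_C(x^mg)=\delta_{C_m}(g)$, and $C_m$ is a cover if $C$ is.

As for $(3)$, let $C\subseteq\Omega_j(H)$ be a cover. Since $p_j(\one)=d$, we have $\delta_C(p_j)\geq -1$, and thus $\delta_C(g)\geq -c>-1$. But $\delta_C(g)$ is an integer.
\end{proof}

\begin{lem}\label{lem:charge}
Let $\lambda$ be a partition with a part $k$ that is a prime not dividing $d$. Let $\lambda'$ be obtained from $\lambda$ by replacing that part with $k$ parts equal to $1$. If $(k-1)z_\lambda\geq z_{\lambda'}$, then $p_\lambda/z_\lambda+p_{\lambda'}/z_{\lambda'}$ is admissible.
\end{lem}

\begin{proof}
Put $N:=(p_1^k+(k-1)p_k)/k$. Its coefficients are integers, because $p_1^k\equiv p_k$ modulo $k$. By Fermat's little theorem, $N(\one)/d=(d^{k-1}+k-1)/k$ is an integer as well. Hence, $N$ is admissible by Lemma~\ref{lem:admissible}. Write $p_\lambda=p_kp_\nu$. Then
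$$\frac{p_\lambda}{z_\lambda}+\frac{p_{\lambda'}}{z_{\lambda'}}=\frac{k}{(k-1)z_\lambda}\,Np_\nu+\left(\frac1{z_{\lambda'}}-\frac1{(k-1)z_\lambda}\right)p_1^kp_\nu,$$
and both summands are admissible, by the same lemma.
\end{proof}

\subsection{The general bound.}

We call a point $q\in\Omega_r(H)$ \textit{powerful} if none of its coordinates is equal to $1$.

\begin{prop}\label{prop:lower}
Let $C\subseteq\Omega_r(H)$ be a cover. Then
\begin{equation}\label{eq:lower}
|C|\geq\Lambda(r,d)+\sum_{\substack{\lambda\vdash r\\ 1\notin\lambda}}\frac{\langle C,p_\lambda\rangle}{z_\lambda},
\end{equation}
with equality if and only if $C$ is a tiling. In particular, $|C|\geq\Lambda(r,d)$, with equality if and only if $C$ is a tiling without powerful points.
\end{prop}

\begin{proof}
By \eqref{eq:size} and Lemma~\ref{lem:sums}, the left side of \eqref{eq:lower} exceeds the right side by
$$\sum_{\substack{\lambda\vdash r\\ 1\in\lambda}}\frac{\delta_C(p_\lambda)}{z_\lambda}=\delta_C(p_1g),\qquad\text{where}\quad g:=\sum_{\substack{\lambda\vdash r\\ 1\in\lambda}}\frac{p_\lambda}{z_\lambda p_1}.$$
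Write $g=\sum_m g_mx^m$, the sum over $m\in\Omega_{r-1}(H)$. Every $g_m$ is positive, as $p_1^{r-1}/r!$ is one of the summands of $g$. Since $\delta_C(p_1g)=\sum_m g_m(|C_m|-1)$, the first statement follows. The second follows from the first, because $q$ is powerful if and only if $x^q$ occurs in $p_\lambda$ for some $\lambda\vdash r$ with $1\notin\lambda$.
\end{proof}

\subsection{Rounding.}

If some small primes do not divide $d$, the bound above can be improved.

\begin{prop}\label{prop:rough}
If $d$ has no prime factor smaller than $r-1$, then $f(r,d)=L(r,d)$.
\end{prop}

\begin{proof}
Since $f(1,d)=1=L(1,d)$, we may assume $r\geq 2$. We claim that $h_j$ is admissible for $1\leq j\leq r-2$. Indeed, $h_1=p_1$. Let $2\leq j\leq r-2$, and assume the claim for smaller indices. By \eqref{eq:newton} and Lemma~\ref{lem:admissible}, the form
$$h_j-\frac{p_j}{j}=\frac1j\sum_{k=1}^{j-1}p_kh_{j-k}$$
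is admissible. Evaluating \eqref{eq:newton} at $\one$, we see that $d$ divides $jh_j(\one)$. As $j$ and $d$ are coprime, $d$ divides $h_j(\one)$. Then $h_j$ is admissible by Lemma~\ref{lem:admissible}, proving the claim.

It follows that
$$rh_r-p_r=p_1h_{r-1}+\sum_{k=2}^{r-1}p_kh_{r-k}$$
is admissible, the first summand because of the factor $p_1$, and the others because of the factors $h_{r-k}$. Hence $\delta_C(h_r)\geq -1/r$ for each cover $C$, that is,
$$|C|\geq A(r,d)-1/r>L(r,d)-1.$$
Thus $f(r,d)\geq L(r,d)$. The reverse inequality is given by Lemma~\ref{lem:sums}.
\end{proof}

\begin{prop}\label{prop:small}
Assume $r\leq 6$. If $r=5$, assume in addition that $6$ does not divide $d$. Then $f(r,d)=L(r,d)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rough}, we may assume $r\geq 4$. Let $g$ be the sum of the $p_\lambda/z_\lambda$ over the partitions $\lambda\neq(r)$ of $r$ with $\gcd(\lambda,d)=1$. It is enough to show that $g$ is admissible. Indeed, for each cover $C$ we would then have, by \eqref{eq:size} and Lemma~\ref{lem:sums},
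$$|C|\geq\langle C,g\rangle\geq g(\one)/d\geq L(r,d)-1/r,$$
and hence $|C|\geq L(r,d)$.

The summands of $g$ with $1\in\lambda$ are admissible. The remaining $\lambda$ are listed in the first row of the following table:
$$\begin{array}{c|cccccc}
\lambda&(2,2)&(3,2)&(3,2)&(4,2)&(3,3)&(2,2,2)\\ \hline
k&2&2&3&2&3&2\\
\lambda'&(2,1,1)&(3,1,1)&(2,1,1,1)&(4,1,1)&(3,1,1,1)&(2,2,1,1)\\
z_\lambda&8&6&6&8&18&48\\
z_{\lambda'}&4&6&12&8&18&16
\end{array}$$
For each such $\lambda$ occurring in $g$, choose a column headed by $\lambda$ in which $k$ does not divide $d$. This is possible for $\lambda=(3,2)$ by hypothesis, and for the other $\lambda$ because $\gcd(\lambda,d)=1$. The corresponding $\lambda'$ are distinct and occur in $g$, and $(k-1)z_\lambda\geq z_{\lambda'}$ in every column. Pairing each $\lambda$ with $\lambda'$ and applying Lemma~\ref{lem:charge}, we conclude that $g$ is admissible.
\end{proof}

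\section{Tilings induced by colorings.}\label{section:3}

\subsection{Colorings.}

\begin{defn}
Let $j\geq 1$. A \textit{coloring} of $\Omega_j(H)$ is a map $c$ from $\Omega_j(H)$ to a set with $d$ elements, called \textit{colors}, such that $v\mapsto c(q+e_v)$ is a bijection for each $q\in\Omega_{j-1}(H)$.
\end{defn}

The points of a given color form a tiling. Composing a coloring with a bijection gives another coloring. Each structure of Abelian group on $H$ yields a coloring, namely $\sigma$.

Assume now that $H=G\times K$, where $G$ is an Abelian group and $K$ is a set with $k$ elements. For $q\in\Omega_j(H)$ and $g\in G$, put
$$\bar q(g):=\sum_{u\in K}q(g,u)\qquad\text{and}\qquad q_g:=q(g,\cdot).$$
Then $\bar q\in\Omega_j(G)$ and $q_g\in\Omega_{\bar q(g)}(K)$. We say that $q$ \textit{lies over} $\bar q$.

\begin{lem}\label{lem:glue}
For each $a\in\Omega_j(G)$ and each $g\in G$ with $a(g)>0$, let $c_{a,g}\colon\Omega_{a(g)}(K)\to\Z/k$ be a coloring. Then the map $c\colon\Omega_j(H)\to G\times\Z/k$ given by
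$$c(q):=\Big(\sigma(\bar q),\sum_{g:\,\bar q(g)>0}c_{\bar q,g}(q_g)\Big)$$
is a coloring.
\end{lem}

\begin{proof}
Let $q\in\Omega_{j-1}(H)$ and $(y,t)\in G\times\Z/k$. The first coordinate of $c(q+e_{(g,u)})$ is $\sigma(\bar q)+g$, which is equal to $y$ for a unique $g$. Fix this $g$. Then $q+e_{(g,u)}$ lies over $a:=\bar q+e_g$ for every $u\in K$. The only summand in the second coordinate that depends on $u$ is $c_{a,g}(q_g+e_u)$, and it takes each value once. Hence, there is a unique $u$ for which the second coordinate is $t$.
\end{proof}

\subsection{Powerful points.}

\begin{lem}\label{lem:few}
Let $j$ and $s$ be positive integers such that $(j!)^s$ divides $d$. Then there is a coloring of $\Omega_j(H)$ taking at most $(j-1)d/2^s$ values on the powerful points.
\end{lem}

\begin{proof}
We argue by induction on $j$. For $j=1$ there are no powerful points. Assume $j\geq 2$. Put $G:=(\Z/j)^s$ and $k:=d/j^s$, and identify $H$ with $G\times K$, where $|K|=k$. Note that $(i!)^s$ divides $k$ for each $i<j$.

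By induction, for each $i=1,\dots,j-1$ there is a coloring $c_i\colon\Omega_i(K)\to\Z/k$ taking $n_i\leq(i-1)k/2^s$ values on the powerful points. After permuting the colors, we may assume that these values are the residues of $0,\dots,n_i-1$. Let $c_j\colon\Omega_j(K)\to\Z/k$ be any coloring. Let $c$ be the coloring given by Lemma~\ref{lem:glue} for $c_{a,g}:=c_{a(g)}$.

Let $q\in\Omega_j(H)$ be powerful, and put $I:=\{g\in G\,\vert\,\bar q(g)>0\}$. If $I=\{g\}$, then $\sigma(\bar q)=jg=0$. So the points of this kind take at most $k\leq d/2^s$ colors.

Assume $|I|\geq 2$. For each $g\in I$, the point $q_g$ is powerful and $\bar q(g)<j$. Thus, the second coordinate of $c(q)$ is the residue of a nonnegative integer bounded by
$$\sum_{g\in I}\big(n_{\bar q(g)}-1\big)\leq\frac{(j-|I|)k}{2^s}-|I|\leq\frac{(j-2)k}{2^s}-1.$$
The bound does not depend on $q$. So the points of this kind take at most $|G|(j-2)k/2^s=(j-2)d/2^s$ colors. Adding the two counts finishes the proof.
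\end{proof}

\begin{prop}\label{prop:divisible}
If $(r!)^s$ divides $d$ for a positive integer $s$ with $2^s\geq r$, then $f(r,d)=\Lambda(r,d)$.
\end{prop}

\begin{proof}
Since $(r-1)d/2^s<d$, Lemma~\ref{lem:few} gives a coloring of $\Omega_r(H)$ with a color taken by no powerful point. The points of that color form a tiling without powerful points. Now apply Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Fibers with six elements.}

Much less divisibility is needed if we ask only for a tiling of size smaller than $L(r,d)$.

\begin{prop}\label{prop:twelve}
Assume that $d=6m$ with $m\geq 2$, and that $r\geq 5$ is coprime to $d$. Then $f(r,d)<L(r,d)$.
\end{prop}

\begin{proof}
Let $G:=\Z/m$ and $K:=\Z/6$, and put $H:=G\times K$. Set $b:=3e_0+(r-3)e_1\in\Omega_r(G)$ and $y:=\sigma(b)$. For each $a\in\Omega_r(G)$, let $n_a$ be the number of points lying over $a$. Translation of the factor $G$ by $g$ permutes $\Omega_r(H)$ and adds $rg$ to $\sigma(\bar q)$. Since $r$ is invertible modulo $m$, it follows that
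$$\sum_{a:\,\sigma(a)=y}n_a=\frac{|\Omega_r(H)|}{m}=6A(r,d)=6L(r,d).$$

Apply Lemma~\ref{lem:glue} with $c_{a,g}:=\pi_{a,g}\circ\sigma$, where the $\pi_{a,g}$ are permutations of $\Z/6$, and let $C$ be the tiling of color $(y,0)$. For each $a$ with $\sigma(a)=y$, the number of points of $C$ over $a$ depends only on the permutations $\pi_{a,g}$ with first index $a$, and its average over all choices of them is $n_a/6$. Choose the permutations so as to minimize each of these numbers. To prove that $|C|<L(r,d)$, it remains to see that the number of points over $b$ is not the same for all choices.

Let $\alpha_t$ and $\beta_t$ be the sizes of the fibers of $\sigma$ over $t$ in $\Omega_3(K)$ and $\Omega_{r-3}(K)$, respectively. The number of points of $C$ over $b$ is $\sum_t\alpha_t\beta_{\pi(t)}$, where $\pi(t):=\pi_{b,1}^{-1}(-\pi_{b,0}(t))$ is an arbitrary permutation. Exchanging the values of $\pi$ at $t$ and $t'$ changes the sum by $(\alpha_t-\alpha_{t'})(\beta_{\pi(t')}-\beta_{\pi(t)})$. So it is enough that neither $\alpha$ nor $\beta$ be constant.

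Let $\zeta$ be a root of unity of order $k\in\{2,3\}$, and let $j$ be a multiple of $k$. Then $\sum_{q\in\Omega_j(K)}\zeta^{\sigma(q)}$ is the coefficient of $w^j$ in
$$\prod_{u\in\Z/6}(1-\zeta^uw)^{-1}=(1-w^k)^{-6/k},$$
and hence is nonzero. Thus, the fibers of $\sigma$ in $\Omega_j(K)$ do not all have the same size. This applies to $j=3$, and to $j=r-3$ because $r$ is odd.
\end{proof}

\begin{rem}
For $r=5$ and $d=12$, the tiling lies over the points $(5,0)$, $(3,2)$ and $(1,4)$ of $\Omega_5(\Z/2)$. It has $42$ points over the first and $126$ over the last. Also, $\alpha=(10,9,9,10,9,9)$ and $\beta=(4,3,4,3,4,3)$. Matching the two larger entries of $\alpha$ with smaller entries of $\beta$, we get $2\cdot30+27+3\cdot36=195$ points over $(3,2)$. Hence $f(5,12)\leq 363$, whereas $L(5,12)=\binom{16}{5}/12=364$.
\end{rem}

\begin{prop}\label{prop:five}
If $6$ divides $d$, then
$$L(5,d)-d/6\leq f(5,d)\leq L(5,d)-d/6+1.$$
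If $30$ divides $d$, then the first inequality is an equality.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sums}, the difference $L(5,d)-\Lambda(5,d)$ is $d/6$ if $5$ divides $d$, and $d/6+1/5$ otherwise. As $f(5,d)$ is an integer, the first inequality follows from Proposition~\ref{prop:lower}.

Write $d=6m$, and let $H:=G\times K$ with $G:=\Z/m$ and $K:=\Z/6$. On the powerful points of $\Omega_3(K)$ and $\Omega_2(K)$, the coloring $\sigma$ takes the values $\{0,3\}$ and $\{0,2,4\}$, respectively. If the nonzero coordinates of $a\in\Omega_5(G)$ are $3$ and $2$, let the $c_{a,g}$ be obtained from $\sigma$ by permuting the colors so that these sets become $\{1,2\}$ and $\{0,1,2\}$. For all other $a$, put $c_{a,g}:=\sigma$. Let $C$ be the tiling of color $(1,0)$ given by Lemma~\ref{lem:glue}.

By construction, each powerful point of $C$ lies over $5e_g$ for some $g\in G$ with $5g=1$. If $5$ divides $m$, there is no such $g$, whence $|C|=\Lambda(5,d)$. Otherwise, $g$ is unique. Counting the solutions of $3u+2u'=0$ and of $5u=0$ in $\Z/6$, we get $\langle C,p_3p_2\rangle=6$ and $\langle C,p_5\rangle=1$. Then Proposition~\ref{prop:lower} gives $|C|=\Lambda(5,d)+1+1/5=L(5,d)-d/6+1$.
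\end{proof}

\section{The covering number.}\label{section:4}

\subsection{Distance to the necklace count.}

\begin{prop}\label{prop:gap}
The numbers $f(r,d)$ and $L(r,d)$ compare as follows:
\begin{enumerate}
\item For all $r$ and $d$, we have $\big(1-(r+d)^{-1/2}\big)L(r,d)\leq f(r,d)\leq L(r,d)$.
\item If $r=5$ or $r\geq 7$, then
$$0<\limsup_{d\to\infty}\frac{L(r,d)-f(r,d)}{d^{\lfloor(r-3)/2\rfloor}}<\infty.$$
\end{enumerate}
\end{prop}

\begin{proof}
For $(1)$, we may assume $r\geq 2$. We claim that $f(r,d)\geq h_r(\one)/(d+1)$. Let $C$ be a cover. By \eqref{eq:newton} and induction on $r$,
$$r|C|\geq\sum_{k=1}^{r-1}\sum_{v\in H}|C_{ke_v}|\geq d\sum_{j=1}^{r-1}f(j,d)\geq\frac{d}{d+1}\sum_{j=0}^{r-1}h_j(\one)=\frac{r\,h_r(\one)}{d+1},$$
where we used that $f(1,d)=1=(h_0(\one)+h_1(\one))/(d+1)$. The claim is proved.

Next, let $H:=\Z/d$. Each $\Delta_q$ meets each fiber of $\sigma\colon\Omega_{r-1}(H)\to H$ at most once. Considering the largest fiber, we get $f(r,d)\geq h_{r-1}(\one)/d$. Together, the two bounds say that
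$$\frac{f(r,d)}{A(r,d)}\geq 1-\min\left\{\frac1{d+1},\,\frac{d-1}{r+d-1}\right\}.$$
The two numbers in braces are at most $1/d$ and $d/(r+d)$, respectively, so their minimum is at most $(r+d)^{-1/2}$. Since $f(r,d)\leq L(r,d)\leq A(r,d)$, Statement $(1)$ follows.

As for $(2)$, put $e:=\lfloor(r-3)/2\rfloor$. By Lemma~\ref{lem:sums},
\begin{equation}\label{eq:gap}
L(r,d)-\Lambda(r,d)=\sum_{\substack{\lambda\vdash r,\ 1\notin\lambda\\ \gcd(\lambda,d)=1}}\frac{d^{\ell(\lambda)-1}}{z_\lambda}.
\end{equation}
Let $\lambda$ be $(3,2,\dots,2)$ if $r$ is odd, and $(3,3,2,\dots,2)$ if $r$ is even. The hypothesis on $r$ ensures that $2$ is a part of $\lambda$. So $\lambda$ occurs in \eqref{eq:gap} for every $d$, and $\ell(\lambda)-1=e$. By Proposition~\ref{prop:divisible}, we have $L(r,d)-f(r,d)\geq d^e/z_\lambda$ for infinitely many $d$.

Conversely, every partition in \eqref{eq:gap} has at most $e+1$ parts, with the exception of $\nu:=(2,\dots,2)$, which occurs only if $r$ is even and $d$ is odd. If $\nu$ does not occur, Proposition~\ref{prop:lower} gives the required bound. If it does, put $\nu':=(2,\dots,2,1,1)$. Since $z_\nu/z_{\nu'}=r/2\geq 1$, Lemmas~\ref{lem:admissible} and \ref{lem:charge} show that $p_\nu/z_\nu+\sum_{1\in\lambda}p_\lambda/z_\lambda$ is admissible. Then \eqref{eq:size} yields $f(r,d)\geq\Lambda(r,d)+d^{\ell(\nu)-1}/z_\nu$. In either case, $L(r,d)-f(r,d)\leq d^e\sum_{\lambda\vdash r}1/z_\lambda$.
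\end{proof}

\subsection{The necklace conjecture.}

\begin{thm}\label{thm:main}
Let $r$ and $d$ be positive integers. Then $\Lambda(r,d)\leq f(r,d)\leq L(r,d)$. Furthermore:
\begin{enumerate}
\item If $(r!)^s$ divides $d$ for a positive integer $s$ with $2^s\geq r$, then $f(r,d)=\Lambda(r,d)$.
\item If $d$ has no prime factor smaller than $r-1$, then $f(r,d)=L(r,d)$.
\item Given $r$, we have $f(r,d)=L(r,d)$ for every $d$ if and only if $r\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{thm}

\begin{proof}
The two inequalities follow from Proposition~\ref{prop:lower} and Lemma~\ref{lem:sums}. Statements $(1)$ and $(2)$ are Propositions~\ref{prop:divisible} and \ref{prop:rough}, respectively.

As for $(3)$, if $r\in\{1,2,3,4,6\}$, then $f(r,d)=L(r,d)$ for every $d$ by Proposition~\ref{prop:small}. Otherwise, $r=5$ or $r\geq 7$, and Proposition~\ref{prop:gap} shows that $f(r,d)<L(r,d)$ for infinitely many $d$.
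\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} B.~Babcock and A.~Van Tuyl. Revisiting the spreading and covering numbers. \textit{Australas. J. Combin.}, 56:77--84, 2013.

\bibitem{CHV} E.~Carlini, H.~T.~H\`a, and A.~Van Tuyl. Computing the spreading and covering numbers. \textit{Comm. Algebra}, 29:5687--5699, 2001.

\bibitem{Curtis} F.~J.~Curtis. A combinatorial problem involving monomial ideals. \textit{J. Pure Appl. Algebra}, 104:161--167, 1995.

\bibitem{Fredman} M.~L.~Fredman. A symmetry relationship for a class of partitions. \textit{J. Combin. Theory Ser. A}, 18:199--202, 1975.

\bibitem{GGR} A.~V.~Geramita, D.~Gregory, and L.~Roberts. Monomial ideals and points in projective space. \textit{J. Pure Appl. Algebra}, 40:33--62, 1986.

\bibitem{HW} H.~Hulett and T.~Will. Generating monomials in dimensions three and four. \textit{J. Pure Appl. Algebra}, 138:139--150, 1999.

\bibitem{Macdonald} I.~G.~Macdonald. \textit{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

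\bibitem{MNRV} C.~Merino, S.~D.~Noble, M.~Ram\'irez-Ib\'a\~nez, and R.~Villarroel-Flores. On the structure of the $h$-vector of a paving matroid. \textit{European J. Combin.}, 33:1787--1799, 2012.

\bibitem{Phelps} K.~T.~Phelps. A general product construction for error correcting codes. \textit{SIAM J. Algebraic Discrete Methods}, 5:224--228, 1984.

\bibitem{Schonheim} J.~Sch\"onheim. On coverings. \textit{Pacific J. Math.}, 14:1405--1411, 1964.

\bibitem{Stanley} R.~P.~Stanley. Cohen--Macaulay complexes. In \textit{Higher Combinatorics}, pages 51--62. Reidel, Dordrecht, 1977.

\end{thebibliography}

\end{document}
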